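\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[a4paper,textwidth=162mm,top=23mm,bottom=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\title[Maximum gaps in cyclotomic polynomials]{The parity condition and maximum gaps\\ in cyclotomic polynomials of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let \(n=mp\) be odd and squarefree, with largest prime factor \(p\).
The maximum gap of \(\Phi_n\) is known to be \(\varphi(m)\) when \(p>m\).
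We treat the range \(p<m\) for any number of prime factors. Suppose that
no divisor of \(m\) lies just above \(p\). If every minimal divisor of
\(m\) exceeding \(p\) has an even number of prime factors, the maximum gap
is exactly \(n\sum_{f\mid m,\,f<p}\mu(f)/f-\varphi(n)\), and we find all
its occurrences. Otherwise it is small compared with \(\varphi(m)\).
This alternative holds for almost all \(n\), and for each \(k\) the exact
formula holds for almost all \(k\)-tuples of primes. We also give an exact
formula for the maximum gap of almost every inverse cyclotomic polynomial
in terms of a small divisor of its index.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{gap} of a polynomial or power series \(F\) is a pair \((a,b)\) of
neighbouring elements of its support. The largest value of the length
\(b-a\) is denoted by \(g(F)\). We study this quantity for the cyclotomic
polynomial \(\Phi_n\) and the inverse cyclotomic polynomial
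\(\Psi_n=(x^n-1)/\Phi_n\), whose degree is \(\psi(n)=n-\varphi(n)\).
If \(n>1\) is the product of the odd primes dividing \(N\), then
\(g(\Phi_N)=(N/\operatorname{rad}N)\,g(\Phi_n)\) \cite[\S2]{HLLP}.
We therefore write throughout
\[
 n=p_1\cdots p_k,\qquad p=p_k,\qquad m=n/p,\qquad
 d=\varphi(m),\qquad D=\varphi(n),
\]
where \(k\ge2\) and \(p_1<\dots<p_k\) are odd primes.

For \(k=2\), Hong, Lee, Lee and Park \cite{HLLP} found
\(g(\Phi_n)=p_1-1\), and all gap lengths are now known \cite{CC,Bachman}.
For general \(k\), Al-Kateeb, Ambrosino, Hong and Lee \cite{AAHL} obtained
\(g(\Phi_n)=d\) when \(p>m\). Zheng \cite[Theorem~1.1]{Zheng} showed that
the maximum gaps are then the \(2\lfloor p/m\rfloor\) pairs \((jm-d,jm)\)
and \((D-jm,D-jm+d)\) with \(1\le j\le\lfloor p/m\rfloor\), and that
\(g(\Phi_n)<d\) when \(p<m\). For \(p<m\) and arbitrary \(k\), this strict
inequality appears to be the best upper bound available.

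In the other direction, Ambrosino, Hong and Lee \cite[Theorem~5]{AHL} gave
lower bounds \(\varepsilon^+(n)\le g(\Phi_n)\) and
\(\varepsilon^-(n)\le g(\Psi_n)\). Each of them, when positive, is the
length of a gap that ends at a divisor of \(n\). Their computations
suggested that both bounds are almost always exact, which leaves the
following problem.

\begin{problem}[see {\cite[\S1]{AHL}}]\label{prob}
Find \(g(\Phi_n)\) and \(g(\Psi_n)\) for an arbitrary number of prime
factors, and decide how often they equal \(\varepsilon^+(n)\) and
\(\varepsilon^-(n)\).
\end{problem}

Call a divisor \(f\) of \(m\) \emph{minimal} if \(f>p\) and all proper
divisors of \(f\) are less than \(p\). We say that \(n\) satisfies the
\emph{parity condition} if every minimal divisor has an even number of
prime factors. Let \(f_0\) be the largest divisor of \(m\) below \(p\),
and put
\[
 \Gamma=n\sum_{f\mid m,\ f<p}\frac{\mu(f)}f-\varphi(n),
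 \qquad Q=\lfloor p/f_0\rfloor .
\]
For \(p>m\) the condition is empty, \(\Gamma=d\) and \(f_0=m\). Thus
part~(i) below extends the theorems of \cite{AAHL} and \cite{Zheng} for
that range.

\begin{theorem}\label{thm:main}
Let \(R\ge1\), and suppose that \(m\) has no divisor in \((p,Rp]\).

\smallskip\noindent\textbf{\textup{(i)} The parity condition holds.}
If \(R\ge(8k)^{5^k}\), then \(g(\Phi_n)=\Gamma\), and
\(0\le d-\Gamma\le2^{k-1}m/R\). There are exactly \(2Q\) maximum gaps,
namely
\begin{equation}\label{eq:pairs}
 (jm-\Gamma,jm)\qquad\text{and}\qquad(D-jm,D-jm+\Gamma),
 \qquad 1\le j\le Q .
\end{equation}

\noindent\textbf{\textup{(ii)} The parity condition fails.}
Then \(g(\Phi_n)\le2^{k-1}m/R+4k^2m^{1-2^{1-k}}\).
\end{theorem}

Proposition~\ref{prop:exact} needs much less of \(R\) when the primes are
large. It is also uniform enough in \(k\) to apply to a typical integer.

\begin{theorem}\label{thm:typical}
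Let \(\epsilon(N)\to0\), and let \(n\) be the product of the odd primes
dividing \(N\). The following holds for all \(N\) outside a set of natural
density zero. If \(n\) satisfies the parity condition, then
\(g(\Phi_n)=\Gamma\ge d(1-N^{-\epsilon(N)})\), and the maximum gaps are
the \(2Q\) pairs \eqref{eq:pairs}. Otherwise
\(g(\Phi_n)\le dN^{-\epsilon(N)}\).

The first case has a natural density \(c_0\), and \(\log2<c_0<1\).
\end{theorem}

In particular, the limiting distribution of \(g(\Phi_N)/\varphi(N/p)\) has
mass \(c_0\) at \(1\) and mass \(1-c_0\) at \(0\). The range \(p>m\)
accounts for density \(\log2\).

Both theorems rest on the fact that the long gaps of \(\Phi_n\) can be read
from the first \(m/p\) coefficients of \(\Phi_m\). Let \(\gamma\) be the
greatest difference between neighbouring elements of
\begin{equation}\label{eq:gamma}
 \{jp:\ j\in\supp\Phi_m,\ jp<m\}\cup\{m\}.
\end{equation}
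Let \(w\) be the least positive integer with \(wp\equiv\pm c\pmod q\) for
some prime \(q\mid m\) and some \(1\le c\le4\).

\begin{theorem}\label{thm:general}
For every \(n\),
\[
 \gamma-\psi(m)\ \le\ g(\Phi_n)\ \le\
 \gamma+4k^2m\min_{1\le l<k}\frac{p_1\cdots p_{l-1}}{p_l}.
\]
In particular \(|g(\Phi_n)-\gamma|\le4k^2m/p_1\). If
\(g(\Phi_n)\ge2k^2m/w\), then \(g(\Phi_n)=\gamma-\psi(m)\).
\end{theorem}

We start from the truncation in \cite[Proposition~2.1]{Zheng}, which is
related to an argument of Kaplan \cite[\S2.1]{CCLMS}. We then order the
residues modulo \(m\) in two ways, by \(t\) and by \(p^{-1}t\). The second
ordering is familiar from the binary and ternary cases
\cite{Bachman,Kaplan}. The new step is to construct difference operators
that are short in both orderings. They show that a long gap cannot be
created by cancellation.

\begin{corollary}[Primes of comparable size]\label{cor:comparable}
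Let \(k\ge3\), \(p_1\ge64k^2\) and \(p_1p_2>4^kp_k\). Then
\[
 g(\Phi_n)=n\Bigl(1-\frac1{p_1}-\dots-\frac1{p_{k-1}}\Bigr)-\varphi(n),
\]
and this length occurs exactly \(2\lfloor p_k/p_{k-1}\rfloor\) times. For
fixed \(k\), the proportion of \(k\)-tuples of primes up to \(X\) that
satisfy the hypotheses tends to \(1\) as \(X\to\infty\).
\end{corollary}
\begin{proof}
The divisors of \(m\) below \(p\) are \(1,p_1,\dots,p_{k-1}\), so the
minimal divisors are the products of two primes. Apply
Proposition~\ref{prop:exact} with \(s=1\). The last assertion holds because
\(p_1>X^{2/3}\) for almost all tuples.
\end{proof}

By comparison, the proportion of tuples with \(p>m\) tends to \(0\).
For a numerical example, take \(n=1049\cdot1051\cdot1061\cdot1063\). The
maximum gap is \(1\,163\,064\,920\) and occurs twice, while
\(d=1\,166\,424\,000\).

Under the parity condition, the inequality \(g(\Phi_n)\ge\Gamma\) is a case
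of \cite[Theorem~5]{AHL}. Hence \(\varepsilon^+(n)\) is exact wherever we
prove \(g(\Phi_n)=\Gamma\). Section~\ref{sec:inverse} treats \(g(\Psi_n)\)
for almost all \(n\), and shows that \(\varepsilon^-(n)\) is inexact on a
set of positive lower density. Problem~\ref{prob} is not settled in full.
In particular, when \(\gamma\) is smaller than the error terms in
Theorem~\ref{thm:general}, we obtain only an upper bound for \(g(\Phi_n)\).

\section{Truncation and two orderings of the residues}
We use the convention \(\Phi_1=1-x\) and put \(U_r=(1-x^r)/\Phi_r\). Fix a
factorization \(m=sM\) with \(M>1\). The case \(s=1\) is the simplest, and
larger \(s\) serves to absorb small primes. Write
\[
 \Phi_m(T)=\sum_ju_jT^j,\quad P_i(T)=\sum_{j\le i}u_jT^j,\qquad
 \Phi_s(T)=\sum_\sigma u'_\sigma T^\sigma,\quad
 S_\nu(T)=\sum_{\sigma\le\nu}u'_\sigma T^\sigma .
\]
Let \(\kappa\) be the \(s\)-periodic sequence on \(\Z\) with
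\(1/\Phi_s(x)=\sum_{r\ge0}\kappa(r)x^r\). It satisfies the linear
recurrence of order \(\varphi(s)\) given by \(\Phi_s\). By partial
fractions, it is a combination of all the sequences \(\eta^{-r}\), with
\(\eta\) a primitive \(s\)th root of unity, in which no coefficient
vanishes. One period of \(\kappa\) lists the coefficients of \(U_s\), so
\begin{equation}\label{eq:kappa}
 \kappa(0)=1,\qquad \kappa(r)=0\quad(-\varphi(s)<r<0),\qquad
 \kappa(-\varphi(s))\ne0 .
\end{equation}
Put
\[
 V(x)=\frac{\Phi_s(x^M)}{\Phi_m(x)}=\prod_{e\mid M,\ e<M}\Phi_{se}(x),
 \qquad \delta=\deg V=\varphi(s)M-d\ge1 .
\]
Then \(U_m(x)=U_s(x^M)V(x)\).

We identify \(v\in\C[x]/(x^m-1)\) with its \(m\)-periodic coefficient
sequence \(v[t]\). The space \(\cV=\{v:Vv=0\}\) has the basis
\(t\mapsto\xi^{-t}\), where \(\xi\) runs over the roots of \(V\). These
roots are simple, and each satisfies \(\xi^{m/q}=1\) for some prime
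\(q\mid M\).

Since \(\Phi_n\) is reciprocal, it suffices to consider gaps \((a,b)\) with
\(a+b\le D\). For such a gap put
\[
 \ell=b-a,\qquad i=\Bigl\lfloor\frac{b-1}p\Bigr\rfloor,\qquad
 h=U_s(x^M)P_i(x^p)\in\C[x]/(x^m-1).
\]

\begin{proposition}\label{prop:trunc}
We have \(\ell\le d\) and \(i+1\le d/2\). There is \(v\in\cV\) such that
\(v[t]=h[t]\) whenever \(a-\delta<t<b\), and also whenever \(t-b\) is not
congruent modulo \(M\) to any of \(0,1,\dots,d-\ell\).
\end{proposition}
\begin{proof}
Let \(A\) be the part of \(\Phi_n\) of degree at most \(a\). From
\(\Phi_m(x)\Phi_n(x)=\Phi_m(x^p)\) we get
\[
 \Phi_m(x)A(x)=P_i(x^p)+x^bA_1(x)
\]
for a polynomial \(A_1\). As \(i<d\), the polynomial \(P_i\) does not
vanish at a primitive \(m\)th root of unity. Hence \(A_1\ne0\), and
\(\deg A_1=d-\ell\ge0\). It follows that \(2b\le D+d=dp\), so \(i<d/2\).
Since \(d\) is even, \(i+1\le d/2\).

Take \(v=U_s(x^M)\Phi_m(x)A(x)\). Then \(Vv=(1-x^m)A=0\), and
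\(v-h=x^bU_s(x^M)A_1(x)\). The exponents of this product have the form
\(b+rM+e\) with \(0\le r\le s-\varphi(s)\) and \(0\le e\le d-\ell\). They
all lie in \([b,m+a-\delta]\). This proves both assertions about \(v\).
\end{proof}

Let \(\bar p\) be the inverse of \(p\) modulo \(m\). In the coordinate
\(z=\bar pt\), the sequence \(h\) becomes \(\tilde h[z]=h[pz]\), and
\begin{equation}\label{eq:twist}
 \tilde h=P_i(T)\sum_{\rho=0}^{s-1}\kappa(p\rho)T^{\rho M}
 \qquad\text{in }\C[T]/(T^m-1).
\end{equation}
Let \(q\mid M\) be prime and \(1\le K<q\). Dirichlet's approximation
theorem gives an integer \(c\) with \(1\le|c|\le K\) for which the
fractional part \(\{c\bar p/q\}\) lies in \((0,1/K]\). Put \(t_q=cm/q\) and
\(z_q=m\{c\bar p/q\}\). These are multiples of \(m/q\), and
\begin{equation}\label{eq:steps}
 |t_q|\le\frac{Km}q,\qquad \frac mq\le z_q\le\frac mK,\qquad
 pz_q\equiv t_q\pmod m,\qquad \gcd(t_q,m)=\frac mq .
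\end{equation}
If such steps are chosen for every \(q\mid M\), then
\(\prod_q(1-x^{t_q})\) annihilates \(\cV\), and \(V(T)\) divides
\(\prod_q(1-T^{z_q})\).

\begin{proposition}\label{prop:upper}
If \(q_0\) is the least prime factor of \(M\), then
\(g(\Phi_n)\le\gamma+4k^2sm/q_0\).
\end{proposition}
\begin{proof}
Put \(K=4ks\). Since \(g(\Phi_n)<m\), we may assume \(q_0>K\). Choose the
steps \eqref{eq:steps} and put \(\Delta=\prod_{q\mid M}(1-T^{z_q})\) and
\(W=\Delta/V\). Both are polynomials of degree less than \(M/4\), and
\begin{equation}\label{eq:W}
 \Delta(T)\Phi_m(T)=W(T)\Phi_s(T^M).
\end{equation}
Because \(p\) is the largest prime, \(m/p<z_q<M/4\). Hence
\([T^j]W=u_j\) for \(j<m/p\). We claim that there is an integer \(\rho\),
equal to \(0\) if \(i<M/2\), such that
\begin{equation}\label{eq:corner}
 (\Delta\tilde h)[\rho M+j]\ne0\qquad\text{for all }j\in\supp\Phi_m
 \text{ with }j<m/p\text{ and }j\le i .
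\end{equation}
If \(i<M/2\), then \(\deg\Delta P_i<M\), and \eqref{eq:twist} gives
\((\Delta\tilde h)[j]=u_j\) for these \(j\).

Otherwise put \(\nu=\lfloor i/M+1/2\rfloor\). Since
\(i<\varphi(s)M/2\), we have \(1\le\nu<\varphi(s)\). The polynomial
\(\Delta P_i\) agrees with \eqref{eq:W} through degree \(i\), and its
degree is less than \(i+M/4\). Thus
\(\Delta P_i=W\,S_{\nu-1}(T^M)+Y\), where the exponents of \(Y\) lie
strictly between \((\nu-\frac12)M\) and \((\nu+\frac34)M\). For
\(0\le j<m/p\) this gives
\[
 (\Delta\tilde h)[\rho M+j]
 =u_j\sum_{\sigma<\nu}u'_\sigma\kappa(p\rho-p\sigma)
 +\kappa(p\rho-p\nu)\,[T^{\nu M+j}]Y .
\]
It suffices to find \(r\) with \(\kappa(r-p\nu)=0\) and
\(\sum_{\sigma<\nu}u'_\sigma\kappa(r-p\sigma)\ne0\), and to take
\(\rho=\bar pr\). These two sequences in \(r\) satisfy the same recurrence
of order \(\varphi(s)\). If there were no such \(r\), then by
\eqref{eq:kappa} the second would be \(c\) times the first for a constant
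\(c\). Comparing coefficients of \(\eta^{-r}\), we would find that
\(S_{\nu-1}(T)-cT^\nu\) vanishes at all primitive \(s\)th roots of unity.
This is impossible, since its constant term is \(1\) and its degree is less
than \(\varphi(s)\). The claim follows.

The integers \(t\) for which every shift \(t-\sum_{q\in\mathcal Q}t_q\),
with \(\mathcal Q\) a set of prime factors of \(M\), lies in \([a,b-1]\)
form an interval \(I\subset[a,b-1]\) with at least \(\ell-\sum_q|t_q|\)
elements. For \(t\in I\), Proposition~\ref{prop:trunc} gives
\[
 (\Delta\tilde h)[\bar pt]=\Bigl(h\prod_q(1-x^{t_q})\Bigr)[t]
 =\Bigl(v\prod_q(1-x^{t_q})\Bigr)[t]=0 .
\]
Suppose \(|I|\ge\gamma\). Then \(I\) contains some
\(t\equiv p\rho M+pj\pmod m\) with \(u_j\ne0\) and \(j<m/p\). If
\(i\ge M/2\), then \(j\le i\) because \(j<M/4\). If \(i<M/2\), then
\(\rho=0\), so \(pj\le t<b\) and again \(j\le i\). This contradicts
\eqref{eq:corner}. Hence
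\(\ell<\gamma+\sum_q|t_q|\le\gamma+4k^2sm/q_0\).
\end{proof}

For exact results we show that \(v\) itself vanishes.

\begin{lemma}\label{lem:unique}
Let \(J\) consist of at least \(M/2\) consecutive residues modulo \(m\).
Suppose that \(v\in\cV\) vanishes at every \(t\in I\) with
\(\bar pt\in J\). Then \(v=0\) in each of the following cases.
\begin{enumerate}
\item[(a)] \(I\) is the complement in \(\Z\) of \(\Lambda\) consecutive
residue classes modulo \(M\), and
\[
 s\Lambda+2sm\sum_{q\mid M}q^{-1/2}\le M/2 .
\]
\item[(b)] \(s=1\), and \(I\) is an interval of integers with
\(2k^2m/w\le|I|\le m\).
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the steps \eqref{eq:steps} with \(K=\sqrt q\) in case~(a) and with
\(K=4k\) in case~(b). The latter choice is allowed, since
\(q\ge2w\ge4k^2\) for all \(q\mid m\). Suppose \(v\ne0\). Apply the
operators \(1-x^{t_q}\) to \(v\) one at a time. Let \(v'\) be the last
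nonzero result, and let \(q\) be the prime whose operator annihilates it.
Then \(v'\) has period \(m/q\).

We have \(v'[t]=0\) whenever \(t\in I'\) and \(\bar pt\in J'\). Here \(J'\)
is obtained by shortening \(J\) by at most \(\sum_{q'\ne q}z_{q'}\), and
\(I'\) by shortening each interval of \(I\) by at most
\(\sum_{q'\ne q}|t_{q'}|\). We show that every class modulo \(m/q\)
contains such a \(t\), which contradicts \(v'\ne0\).

\smallskip\noindent\textit{(a)}
Put \(\Theta=m\sum_{q'\ne q}(q')^{-1/2}\). The class consists of \(q\)
residues modulo \(m\), equally spaced in both orderings. More than
\((M/2-\Theta)q/m-1\) of them satisfy \(\bar pt\in J'\). Fewer than
\(s((\Lambda+\Theta)q/m+1)\) lie outside \(I'\). The first bound is at
least the second, because \(s\Lambda+2s(\Theta+m/q)\le M/2\).

\smallskip\noindent\textit{(b)}
There are at most \(k-2\) primes \(q'\), so \(|J'|\ge m/4\) and
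\(|I'|\ge|I|-2k(k-2)m/w\ge8m/w\). By Dirichlet's theorem there are
\(1\le c\le4\) and \(1\le w'\le q/4\) with
\(c\bar p\equiv\pm w'\pmod q\), and \(w'\ge w\) by definition. Let \(t_0\)
be the first member of the class in \(I'\). The numbers \(t=t_0+rcm/q\)
with \(0\le r\le q/w'\) lie in \(I'\), since \(m/q+4m/w\le5m/w\). The
residues \(\bar pt\) go around \(\Z/m\Z\) in steps of size
\(w'm/q\le m/4\), so one of them lies in \(J'\).
\end{proof}

\begin{proposition}\label{prop:nocancel}
Suppose that either
\begin{equation}\label{eq:long}
 s(d-\ell+1)+2sm\sum_{q\mid M}q^{-1/2}\le M/2,
\end{equation}
or \(s=1\) and \(\ell\ge2k^2m/w\). Then no element of
\[
 \Omega=\{jp+rM:\ u_j\ne0,\ r\ge0,\ \kappa(r)\ne0\}
\]
lies strictly between \(a-\delta\) and \(b\).
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:trunc}, \(v\) and \(h\) agree on a set \(I\) to
which Lemma~\ref{lem:unique} applies. In the second case we take
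\(I=[a,b-1]\).

For \(0\le z<M\), count the integers of \([0,i]\) that are congruent to
\(z\) modulo \(M\). This count takes at most two values, which are
consecutive, and each is taken on an interval. Let \(\nu\) be a value taken
on an interval \(Z\) with \(|Z|\ge M/2\). Then
\((\nu-\frac12)M\le i+1<\varphi(s)M/2\), so \(\nu<\varphi(s)\).

Suppose \(\nu\ge1\). Write \(1/V(T)=\sum_\xi\lambda_\xi/(1-T/\xi)\), with
all \(\lambda_\xi\ne0\). From \(\Phi_m=\Phi_s(T^M)/V\) we obtain
\(u_{z+\sigma M}=\sum_\xi\lambda_\xi\xi^{-z-\sigma M}S_\sigma(\xi^M)\).
For \(z\in Z\) and any integer \(\rho\), equation \eqref{eq:twist}
therefore gives
\[
 \tilde h[z+\rho M]=\sum_\xi\lambda_\xi C_\rho(\xi^M)\,\xi^{-z-\rho M},
 \qquad
 C_\rho(\omega)=\sum_{\sigma<\nu}S_\sigma(\omega)\,
 \omega^{\rho-\sigma}\kappa(p\rho-p\sigma).
\]
The sequence \(v_\rho[t]=\sum_\xi\lambda_\xi C_\rho(\xi^M)\xi^{-\bar pt}\)
belongs to \(\cV\), since \(\xi\mapsto\xi^{\bar p}\) permutes the roots of
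\(V\). It agrees with \(v\) when \(t\in I\) and \(\bar pt\in Z+\rho M\).
By Lemma~\ref{lem:unique}, \(v_\rho=v\) for every \(\rho\).

Fix a root \(\xi\) and put \(\omega=\xi^M\), a primitive \(s\)th root of
unity. We have shown that \(C_\rho(\omega)\) is independent of \(\rho\).
Write \(\kappa(p\rho)=\sum_\eta\lambda'_\eta\eta^{-\rho}\), summed over the
primitive \(s\)th roots, with all \(\lambda'_\eta\ne0\). Then
\[
 C_\rho(\omega)=\sum_\eta\lambda'_\eta F(\eta/\omega)\,(\omega/\eta)^\rho,
 \qquad F(T)=\sum_{\sigma<\nu}S_\sigma(\omega)T^\sigma .
\]
Hence \(F\) vanishes at the \(\varphi(s)-1\) points \(\eta/\omega\) with
\(\eta\ne\omega\). But \(F(0)=1\) and \(\deg F\le\varphi(s)-2\), a
contradiction.

Thus \(\nu=0\). Then \(i<M\) and \(\tilde h\) vanishes on \(Z\), so
Lemma~\ref{lem:unique} gives \(v=0\). Consequently \(h[t]=0\) for
\(a-\delta<t<b\). As \(i<M\), the numbers \(jp+rM\) with \(0\le j\le i\)
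and \(0\le r<s\) are distinct modulo \(m\). An element \(t=jp+rM<b\) of
\(\Omega\) has \(j\le i\), and so \(h[t]=u_j\kappa(r)\ne0\). It follows
that \(t\le a-\delta\).
\end{proof}

\section{The maximum gaps}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is Proposition~\ref{prop:upper} with
\(s=p_1\cdots p_{l-1}\). For the lower bound, write
\begin{equation}\label{eq:series}
 \Phi_n(x)=U_m(x)\,\frac{\Phi_m(x^p)}{1-x^m}.
\end{equation}
Through degree \(m\), the support of the second factor is the set
\eqref{eq:gamma}. Since \(U_m(0)=1\) and \(\deg U_m=\psi(m)\), each gap
\((a',b')\) of that factor with \(b'-a'>\psi(m)\) gives the gap
\((a'+\psi(m),b')\) of \(\Phi_n\). Thus \(g(\Phi_n)\ge\gamma-\psi(m)\),
where \(\psi(m)\le km/p_1\).

If \(g(\Phi_n)\ge2k^2m/w\), apply Proposition~\ref{prop:nocancel} with
\(s=1\) to a maximum gap. Here \(\delta=\psi(m)\), and \(\Omega\) contains
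all translates of \eqref{eq:gamma} by nonnegative multiples of \(m\).
Since \(b>0\), we get \(\ell+\psi(m)\le\gamma\).
\end{proof}

The coefficients that define \(\gamma\) depend only on the divisors of
\(m\) above \(p\). Put
\[
 B(T)=\prod_{f\mid m,\ f>p}(1-T^{m/f})^{\mu(f)},\qquad
 L=n\sum_{f\mid m,\ f>p}\frac1f,\qquad e_0=\frac m{f_0}>\frac mp .
\]
The M\"obius product for \(\Phi_m\) gives
\begin{equation}\label{eq:start}
 \Phi_m(T)\equiv B(T)\Bigl(1-\sum_{e\mid m,\ e\ge e_0}\mu(m/e)T^e\Bigr)
 \pmod{T^{2e_0}}.
\end{equation}
If \(m\) has no divisor in \((p,Rp]\), then \(L\le2^{k-1}m/R\).

\begin{lemma}\label{lem:parity}
If the parity condition holds, then \(B\) is a polynomial, and its degree
\(\beta\) satisfies \(p\beta=d-\Gamma\le L\). If it fails, then
\(\gamma\le L\).
\end{lemma}
\begin{proof}
For \(F\mid m\), the order of \(B\) at a primitive \((m/F)\)th root of
unity is \(\sum_{f\mid F,\,f>p}\mu(f)\). This is zero for \(F=1\). For
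\(F>1\), let \(q\) be the least prime factor of \(F\) and pair each
\(f\mid F/q\) with \(qf\). Only the terms \(\mu(qf)\) with \(f<p<qf\)
remain. Each such \(qf\) is minimal, as its largest proper divisor is
\(f\). So \(B\) has no poles under the parity condition. Its degree is
\(\beta=m\sum_{f>p}\mu(f)/f\le L/p\), and
\(\Gamma=p(d-\beta)-(p-1)d=d-p\beta\).

If \(F\) is minimal and \(\mu(F)=-1\), the order is \(-1\), so the power
series \(B\) has infinite support. Write \(B=B_1/B_2\) with polynomials of
degree at most \(L/p\). Let \((a,b)\) be a gap of \(B\), and let \(A\) be
the part of \(B\) of degree at most \(a\). Then \(B_2A-B_1\) is nonzero, is
divisible by \(T^b\), and has degree at most \(a+L/p\). Hence
\(b-a\le L/p\). Since \(B\) and \(\Phi_m\) agree below degree \(m/p\), we
obtain \(\gamma\le L\).
\end{proof}

\begin{proposition}\label{prop:exact}
Let \(m=sM\) with \(M>1\). Suppose that every prime factor of \(M\) is at
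least \(64k^2s^4\), that \(m\) has no divisor in \((p,4^ks^2p]\), and that
the parity condition holds. Then \(g(\Phi_n)=\Gamma\), and the maximum gaps
are the \(2Q\) distinct pairs \eqref{eq:pairs}.
\end{proposition}
\begin{proof}
The hypotheses give \(p\beta\le L\le M/(2^{k+1}s)\) and
\(d\ge\varphi(M)>M/2\), so \(\Gamma>0\). Also \(1<f_0<p\), whence
\(Q\ge1\) and \(Qm<pe_0<(Q+1)m\).

By \eqref{eq:series} and \eqref{eq:start}, the polynomial \(\Phi_n\) agrees
with \(U_m(x)B(x^p)/(1-x^m)\) below degree \(pe_0\). The numerator has
constant term \(1\) and degree \(\psi(m)+p\beta=m-\Gamma\). Thus the first
family in \eqref{eq:pairs} consists of gaps, and so does its reflection.
The right endpoints of the second family are congruent to
\(D+\Gamma=p(d-\beta)\) modulo \(m\). Since \(0<d-\beta<m\), the two
families are disjoint.

Now let \((a,b)\) be any gap with \(a+b\le D\) and \(\ell\ge\Gamma\). We
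must show that it belongs to the first family. We have
\(d-\ell\le p\beta\le L\), and
\[
 sL\le\frac M4,\qquad s\le\frac M{4k},\qquad
 2sm\sum_{q\mid M}q^{-1/2}\le\frac{(k-1)M}{4k}.
\]
Hence \eqref{eq:long} holds. Let \(u_j\ne0\) and \(jp<b\). By
Proposition~\ref{prop:nocancel}, there are neighbouring elements
\(r_1<r_2\) of \(\supp\kappa\) with
\[
 jp+r_1M\le a-\delta,\qquad b\le jp+r_2M .
\]
Since \(\ell+\delta=\varphi(s)M-(d-\ell)>(\varphi(s)-1)M\), we get
\(r_2-r_1\ge\varphi(s)\). We now argue as in
\cite[Proposition~5.1]{Zheng}. By \eqref{eq:kappa} and the recurrence,
\(\kappa(r+r_2)=\kappa(r_2)\kappa(r)\) for all \(r\). So \(\eta^{r_2}\) is
rational for a primitive \(s\)th root \(\eta\), and \(s\mid r_2\) because
\(s\) is odd. Then \eqref{eq:kappa} gives \(r_2-r_1=\varphi(s)\), so
\(jp+r_2M\le b+d-\ell\). We have proved that
\begin{equation}\label{eq:residues}
 (jp-b)\bmod m\ \in\ [0,d-\ell]\qquad
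 \text{whenever }u_j\ne0\text{ and }jp<b .
\end{equation}

For \(j=0\), this says that \(e=(-b)\bmod m\) is at most \(L\). In
particular \(b\ge m-L>p\beta\). Since \(\beta<e_0\), we have
\(u_\beta\ne0\). As \(p\beta+e<m\), the case \(j=\beta\) gives
\(p\beta+e\le d-\ell\le p\beta\). Therefore \(\ell=\Gamma\) and
\(m\mid b\).

To deduce \(b\le Qm\) from \eqref{eq:residues}, it suffices to find
\(j\in\supp\Phi_m\) with
\[
 Qm+p\beta<jp<(Q+1)m .
\]
If \(pe_0>Qm+p\beta\), take \(j=e_0\), for which \(u_j=\pm1\) by
\eqref{eq:start}. Otherwise let \(e_1\ge e_0\) be the least divisor of
\(m\) such that \((e_1,e_1+\beta]\) contains no divisor of \(m\), and take
\(j=e_1+\beta\). Since \(m\) has \(2^{k-1}\) divisors,
\(j\le e_0+2^{k-1}\beta\). Thus
\[
 Qm+p\beta<jp\le Qm+(2^{k-1}+1)L<(Q+1)m<2pe_0 .
\]
Only the term \(e=e_1\) of \eqref{eq:start} contributes to \(u_j\), so
\(u_j\ne0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
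Put \(s_l=p_1\cdots p_l\), with \(s_0=1\).

\smallskip\noindent\textit{(i)}
Let \(l<k\) be least with \(p_l\ge64k^2s_{l-1}^4\), and put \(s=s_{l-1}\).
If there is no such \(l\), put \(s=m\). At each earlier index
\(s_j\le(8k)^2s_{j-1}^5\), so \(s_j\le(8k)^{(5^j-1)/2}\) by induction.
Hence \(4^ks^2\le(8k)^{5^k}\le R\). If \(s<m\), apply
Proposition~\ref{prop:exact}. If \(s=m\), then \(m\le Rp\), so the
hypothesis forces \(m<p\). This is Zheng's theorem quoted in the
introduction. The bound for \(d-\Gamma\) comes from
Lemma~\ref{lem:parity}.

\smallskip\noindent\textit{(ii)}
Let \(H=\max_{l<k}p_l/s_{l-1}\). Then \(s_l\le Hs_{l-1}^2\) for \(l<k\),
so \(m\le H^{2^{k-1}}\). Theorem~\ref{thm:general} and
Lemma~\ref{lem:parity} give \(g(\Phi_n)\le L+4k^2m/H\), as required.
\end{proof}

For four primes, \(\gamma\) can be written down in every case.

\begin{corollary}\label{cor:four}
If \(k=4\), then \(|g(\Phi_n)-\gamma|\le64p_2p_3\), and \(\gamma\) is the
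largest of
\begin{gather*}
 \min(p,m),\qquad \min(p_2p,m)-(p_1-1)p,\\
 \min(p_3p,m)-(p_1+p_2-1)p,\qquad m-(p_1+p_2+p_3-1)p .
\end{gather*}
In particular, \(g(\Phi_n)=p+O(p_2p_3)\) for \(p_2p_3\le p<m\).
\end{corollary}
\begin{proof}
We have \(m/p<p_1p_2\). Below degree \(p_1p_2\), the polynomial \(\Phi_m\)
agrees with
\[
 (1+T+\dots+T^{p_1-1})(1-T^{p_2})(1-T^{p_3}).
\]
Terms of opposite sign do not overlap in this product. Its support is
therefore the union of four blocks of \(p_1\) integers, starting at \(0\),
\(p_2\), \(p_3\) and \(p_2+p_3\). The gap before the last block has the
same length as the gap after the first. This gives \(\gamma\), and
Theorem~\ref{thm:general} gives the estimate.
\end{proof}

\section{Almost all values of the index}
In this section \(N\le X\), and \(n=mp\) is the product of the odd primes
dividing \(N\). Let \(s(y)\) be the product of those that are at most
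\(y\). We use three known results.

First, in the Kubilius model \cite{Tenenbaum}, the events \(q\mid N\) for
primes \(q\le Y\) are replaced by independent events of probabilities
\(1/q\). The error in total variation is \(O(e^{-c\log X/\log Y})\) for an
absolute \(c>0\).

Second, by Ford \cite[Theorem~1(v)]{Ford}, the number of integers up to
\(X\) with a divisor in \((y,y^{1+u}]\) is \(O(u^{0.08}X)\), provided that
\(X>10^5\), \(100\le y\le\sqrt X\) and \(2\le y^u\le y\).

Third, Billingsley \cite{Billingsley} proved that the logarithms of the
\(r\) largest prime factors of \(N\), divided by \(\log X\), have a joint
limit law. It has a density that is positive on the region
\(x_1>\dots>x_r>0\), \(\sum x_j<1\).

\begin{lemma}\label{lem:split}
For every \(\theta>0\) there are integers \(A,r\ge2\) with the following
property. If \(z\) is sufficiently large and \(X\ge z^{A^{r+1}}\), then all
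but \(\theta X\) integers \(N\le X\) satisfy \(1<s(y)\le y^{1/10}\) for
some \(y\in\{z^A,z^{A^2},\dots,z^{A^r}\}\).
\end{lemma}
\begin{proof}
We work in the Kubilius model, at a cost of \(O(e^{-cA})\). For each listed
\(y\), consider the event that \(N\) has no prime factor in
\((y^{1/A},y]\). These events are independent. By Mertens' theorem, each
has probability at least \(1/(2A)\) for large \(z\). The probability that
none occurs is thus at most \((1-1/(2A))^r\).

Condition on the largest \(y\) whose event occurs. This leaves the primes
up to \(y^{1/A}\) unaffected, so the conditional mean of \(\log s(y)\) is
at most \((2/A)\log y\). By Markov's inequality, \(s(y)>y^{1/10}\) has
conditional probability at most \(20/A\). Finally, the probability that
\(s(z)=1\) tends to \(0\) as \(z\to\infty\). Choose first \(A\) and then
\(r\) sufficiently large.
\end{proof}

\begin{lemma}\label{lem:separate}
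For every \(\theta>0\) there is \(0<\eta<1\) such that, for large \(X\),
the number of \(N\le X\) for which \(m\) has a divisor in \((p,pX^\eta]\)
is at most \(\theta X\).
\end{lemma}
\begin{proof}
Let \(\alpha>0\) be small and \(\eta\le\alpha/2\). Discard the integers
with \(N\le\alpha X\), with \(p\le X^\alpha\), or with
\(X^{1/2-\alpha}<p\le X^{1/2}\). By the theorems of Dickman and Mertens
there are \(O(\alpha X)\) of them. If \(p>X^{1/2}\), then \(m<p\) and there
is no such divisor.

Fix one of the remaining primes \(p\). If \(N/p\) has a divisor in
\((p,pX^\eta]\), its complementary divisor lies in
\((X^{1-2\eta}/p^2,X/p^2]\) for large \(X\). So \(N/p\) has a divisor in
\((y,yX^{2\eta}]\), where \(y=\min(p,X^{1-2\eta}/p^2)\). Since
\(X^\alpha\le y\le\sqrt{X/p}\), Ford's bound leaves
\(O((\eta/\alpha)^{0.08}X/p)\) values of \(N\). The sum over \(p\) is
\(O((\eta/\alpha)^{0.08}X\log(1/\alpha))\). Choose first \(\alpha\) and
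then \(\eta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix \(\theta>0\), take \(A,r,\eta\) from the two lemmas, and put
\(z=X^{\eta'}\) with \(\eta'=\eta A^{-r-1}\). For large \(X\), all but
\(3\theta X\) integers \(N\le X\) have the following properties. We have
\(k\ge2\) and \(n>\sqrt X\). No divisor of \(m\) lies in \((p,pX^\eta]\).
There is \(y\in[X^{\eta'},X^\eta]\) with \(s=s(y)\le y^{1/10}\).

Since \(s<n\), we have \(p>y\) and \(s\mid m\). If \(s=m\), then \(p>m\)
and Zheng's theorem applies. Otherwise all prime factors of \(M=m/s\)
exceed \(y\). Uniformly in \(N\le X\), both \(4^k\) and \(m/d\) are
\(X^{o(1)}\). Hence, for large \(X\),
\[
 64k^2s^4\le y,\qquad 4^ks^2\le X^\eta,\qquad
 L+4k^2sm/y\le dy^{-1/2}\le dX^{-\eta'/2}.
\]
Under the parity condition, Proposition~\ref{prop:exact} gives the maximum
gaps, and \(d-\Gamma\le L\le dX^{-\eta'/2}\). If the condition fails,
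Proposition~\ref{prop:upper} and Lemma~\ref{lem:parity} give
\(g(\Phi_n)\le dX^{-\eta'/2}\). As \(\epsilon(N)<\eta'/2\) for large \(N\),
the exceptional set has upper density at most \(3\theta\). Since \(\theta\)
is arbitrary, it has density zero.

If \(m\) has no divisor in \((p,pX^\eta]\), every prime factor \(q\) of a
minimal divisor \(f\) exceeds \(X^\eta\), because \(f/q<p\). The parity
condition for \(n\) then coincides with the same condition for the product
of its \(\lceil1/\eta\rceil\) largest primes. The latter is a finite
Boolean combination of linear inequalities between the logarithms of those
primes, so it has a density by Billingsley's theorem. The upper and lower
densities of the parity condition thus differ by at most \(2\theta\), and
\(c_0\) exists.

The range \(p>m\) has density \(\log2\). If \((x_1,x_2,x_3)\) is close to
\((0.36,0.33,0.30)\), then \(p<m\) and the only minimal divisor is
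\(p_{k-1}p_{k-2}\). This gives \(c_0>\log2\). If \((x_1,\dots,x_4)\) is
close to \((0.45,0.19,0.18,0.17)\), then \(p_{k-1}p_{k-2}p_{k-3}\) is
minimal. This gives \(c_0<1\).
\end{proof}

\section{Gaps in inverse cyclotomic polynomials}\label{sec:inverse}
For \(\Psi_n\), splitting off the small primes is already enough. The case
\(s=p_1\) of the next formula is due to Ambrosino, Hong and Lee
\cite[Theorem~6]{AHL}.

\begin{theorem}\label{thm:inverse}
If \(n=sM\) with \(s>1\) and \(2\varphi(s)\psi(M)<M\), then
\[
 g(\Psi_n)=\varphi(n)-\frac ns\bigl(\varphi(s)-g(\Psi_s)\bigr).
\]
For every \(\theta>0\) there is \(S\) such that, for \(N\) outside a set of
upper density at most \(\theta\), the product \(n\) of the odd primes
dividing \(N\) has such a factorization with \(s=p_1\cdots p_l\le S\).
\end{theorem}
\begin{proof}
We have \(\Psi_n(x)=\Psi_s(x^M)V(x)\), where now
\(V=\Phi_s(x^M)/\Phi_n(x)\) has constant term \(1\) and degree
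\(\delta=\varphi(s)\psi(M)<M/2\). Thus \(\Psi_n\) consists of disjoint
translates of scalar multiples of \(V\). A gap inside one translate has
length at most \(\delta\). The other gaps are \((aM+\delta,bM)\), where
\((a,b)\) is a gap of \(\Psi_s\), and they are longer. Hence
\(g(\Psi_n)=Mg(\Psi_s)-\delta\), which is the stated formula.

Apply Lemma~\ref{lem:split} with \(\theta/2\) and a large fixed \(z\). For
each of the \(r\) values of \(y\), the integers with
\(\sum_{q\mid N,\,q>y}1/q>y^{-1/2}\) have upper density \(O(y^{-1/2})\), by
Markov's inequality. For the remaining \(N\), take the \(y\) given by the
lemma and put \(s=s(y)\). Then
\(2\varphi(s)\psi(M)/M\le2y^{1/10}y^{-1/2}<1\), and
\(s\le S=z^{A^r}\).
\end{proof}

\begin{corollary}\label{cor:inexact}
The odd squarefree \(n\) with \(g(\Psi_n)>\varepsilon^-(n)\) have positive
lower density.
\end{corollary}
\begin{proof}
We use \(s=1001\), the first exception found in \cite[\S3]{AHL}. Expanding
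\[
 \Psi_{1001}(x)=\frac{(x-1)(1-x^{77})(1-x^{91})(1-x^{143})}
 {(1-x^7)(1-x^{11})(1-x^{13})}
\]
shows that \((59,66)\) is a gap, of length \(7\). The gaps that end at
divisors of \(1001\) are \((0,1)\), \((1,7)\), \((8,11)\), \((12,13)\),
\((85,91)\) and \((138,143)\), all of length at most \(6\).

Let \(n=1001M\) be odd and squarefree with \(1440\,\psi(M)<M\). By the
description of the gaps in the preceding proof, \(g(\Psi_n)\ge7M-\delta\),
while every gap ending at a divisor of \(n\) has length at most
\(6M-\delta\). Hence \(\varepsilon^-(n)<g(\Psi_n)\).

The squarefree \(M\) with no prime factor up to \(z\) have density
\(\gg1/\log z\). Those among them with \(\sum_{q\mid M}1/q\ge1/1440\) have
upper density \(O(1/z)\). A large fixed \(z\) therefore leaves a set of
admissible \(M\) of positive lower density.
\end{proof}

\end{document}
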